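# The critical exponent of the semilinear dissipative Timoshenko system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $p=3$ is the critical exponent of the dissipative Timoshenko system on $\mathbb R$ with source $|\psi|^p$, for every wave speed and damping coefficient. For $1<p\le 3$, including the critical power, an open dense set of data blows up, and we determine the sharp lifespan of small data. This proves the sharpness of Chen's global existence theorem, which he conjectured. Without the moment conditions on the initial velocity, small data can blow up for every $p>1$.

## 1. Introduction

Let $a,\mu>0$ and $p>1$. We consider real solutions of

$$
w_{tt}-(w_x-\psi)_x=0,\qquad \psi_{tt}-a^2\psi_{xx}-(w_x-\psi)+\mu\psi_t=|\psi|^p,\qquad x\in\mathbb R,\tag{1.1}
$$

with data $U=(w_0,w_1,\psi_0,\psi_1)$. By standard theory, (1.1) is locally well posed in the energy space $(H^1\times L^2)^2$ and has finite propagation speed. Let $T(U)$ be the lifespan. With $L^{1,1}=L^1((1+|x|)dx)$, put

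$$
X_0=(H^2\cap L^1)\times(H^1\cap L^1)\times(H^1\cap L^1)\times(L^2\cap L^1),
$$
$$
X=\Big\{U\in X_0:\ w_1\in L^{1,1},\ \int w_1=0\Big\},
$$

with their natural norms. Let $T_X(\varepsilon)=\inf\{T(U):\|U\|_X\le\varepsilon\}$, and define $T_{X_0}(\varepsilon)$ likewise.

**Previous results.** The linear decay theory is due to Ide, Haramoto and Kawashima [6]. For $a=1$, Racke and Said-Houari [10] proved global existence for $p>12$ and small weighted data of mean zero. They asked what happens for $1<p\le12$. Chen [3] proved that $T_X(\varepsilon)=\infty$ for small $\varepsilon$ when $a=\mu=1$ and $p>3$, and conjectured that the condition $p>3$ is sharp. The papers [4, 12] treat the undamped linear system and a quasilinear system. I know of no earlier small-data blow-up result for (1.1), and no earlier small-data global result for $a\neq1$.

**Theorem 1.** *Let $a,\mu>0$. For small $\varepsilon>0$,*

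$$
\begin{cases}
T_X(\varepsilon)=\infty,&p>3,\\
\exp(c\varepsilon^{-2})\le T_X(\varepsilon)\le\exp(C\varepsilon^{-2}),&p=3,\\
T_X(\varepsilon)\asymp\varepsilon^{-2(p-1)/(3-p)},&1<p<3.
\end{cases}
$$

*The upper bounds are realized by data $(0,0,0,\psi_1)$ with $0\le\psi_1\in C_c^\infty$. For $1<p\le3$, the set $\{U:T(U)<\infty\}$ is open and dense in $X$.*

**Theorem 2.** *For all $a,\mu>0$ and all $p>1$, we have $T_{X_0}(\varepsilon)\asymp\varepsilon^{-(p-1)}$ for small $\varepsilon$. The set $\{U:T(U)<\infty\}$ is open and dense in $X_0$.*

The third theorem concerns multiples of a fixed datum. Put $\theta=a/\mu$ and define

$$
\theta^2k''+k'+k=0,\quad k(0)=0,\quad k'(0)=\theta^{-2},\qquad \widehat G(t,\xi)=k(t\xi^2),\qquad\kappa=\|G(1)\|_3^3 .
$$

The normalized angular momentum is $m(U)=(a\mu)^{-1}\int(xw_1+\mu\psi_0+\psi_1)\,dx$.

**Theorem 3.** *Let $U\in X$ be smooth and compactly supported, and let $m=m(U)$.*

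*(a) For $1<p\le3$ there is $\theta_0(p)>0$ such that, if $\theta\le\theta_0(p)$ and $m>0$, then as $\varepsilon\downarrow0$*

$$
T(\varepsilon U)\sim\mu\,\tau_{p,\theta}\,(m\varepsilon)^{-\frac{2(p-1)}{3-p}}\quad(p<3),\qquad
\log T(\varepsilon U)=\frac1{2\kappa m^2\varepsilon^2}+O\Big(\log\frac1\varepsilon\Big)\quad(p=3).
$$

*Here $\tau_{p,\theta}\in(0,\infty)$ does not depend on $U$.*

*(b) Let $p=3$ and $m<0$, with $a,\mu>0$ arbitrary. For small $\varepsilon>0$, the solution with data $\varepsilon U$ is global, and*

$$
\big\|\psi(t)+(2\kappa\log t)^{-1/2}G(t/\mu,\cdot/a)\big\|_3=o\big(t^{-1/3}(\log t)^{-1/2}\big).
$$

Thus blow-up at $p=3$ is generic but not universal. Only Theorem 3(a) restricts $a/\mu$. I do not know whether its conclusion holds for all $a/\mu$, in particular for $a=\mu=1$. The blow-up data in Theorems 1 and 2 spread out as $\varepsilon\to0$.

**Method.** The long-wave limit of (1.1) is a damped Boussinesq equation with kernel $G$. Since $\int G\,dx=0$, the usual positivity arguments for Fujita-type blow-up are unavailable. We prove that lifespans converge in the long-wave limit, and that the limit equation blows up for a certain large density $\rho_*\geq0$ of angular momentum.

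For $p<3$, scaling makes $\rho_*$ small. For $p=3$ it does not. There we start from many tiny, widely separated bumps. Each gains angular momentum over an exponentially long time, and they then merge into $\rho_*$.

We use Levine's concavity method [8] to obtain a priori bounds, an idea found in Cazenave [2] and Quittner [9]. The weighted Lebesgue framework follows Weissler [11]. The slow equation for the mass at a critical power is familiar from parabolic problems [1].

## 2. Linear estimates and lower bounds

Replace $(w,\psi)$ by $(a^{-1}w,\psi)(\mu t,ax)$ and put $\beta=1/\mu$. This divides lifespans by $\mu$ and gives the system used from now on:

$$
\theta^2w_{tt}=(w_x-\psi)_x,\qquad\beta^2\psi_{tt}+\psi_t-\psi_{xx}-(w_x-\psi)=|\psi|^p.\tag{2.1}
$$

Write $\langle y\rangle=1+|y|$ and

$$
\alpha=\tfrac2{p-1},\qquad r=\max\{2,p\},\qquad q=\tfrac rp,\qquad b=\tfrac12\big(1-\tfrac1r\big),\qquad d=\tfrac12\big(\tfrac1q-\tfrac1r\big).
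$$

Then $d<\frac12$ and $d+(p-1)b=\frac{p-1}2$. Also $d=b$ if $p\ge2$, and $pb<1$ if $p<3$. We write $\|\cdot\|_{q\to r}$ for the norm of a convolution operator from $L^q$ to $L^r$.

Constants $C,c$ may depend on $p,\theta,\beta$ and on fixed profiles. The constants $C_*,c_*,\delta_*$ depend only on $p,\theta$, **and are independent of $\theta$ when $\theta\le1/4$**. This distinction matters only in Section 7.

We have

$$
(\theta|\xi|^{-1}+1+|\xi|)\,|k(\xi^2)|+\theta|\xi|\,|k'(\xi^2)|\le C_*e^{-c_*\xi^2}.\tag{2.2}
$$

Moreover $\kappa\ge c_*$, and $G(1),\partial_xG(1),\partial_tG(1)$ have norm at most $C_*$ in $L^3(\langle x\rangle dx)$. For fixed $\theta$ these facts are immediate. For $\theta\le1/4$, uniformity follows from

$$
G(t)=\frac{\Gamma(z_1t)-\Gamma(z_2t)}{\sqrt{1-4\theta^2}},\qquad z_{1,2}=\frac{1\mp\sqrt{1-4\theta^2}}{2\theta^2},\tag{2.3}
$$

where $\Gamma$ is the heat kernel, $1\le z_1\le2$ and $\frac12\le\theta^2z_2\le1$.

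For data $U$, define

$$
\hat\rho=\hat\psi_0+\beta^2\hat\psi_1-\frac{\theta^2\hat w_1}{i\xi},\qquad Z=\langle\xi\rangle^2|\hat w_0|+\langle\xi\rangle(|\hat w_1|+|\hat\psi_0|)+|\hat\psi_1|.
$$

If $U\in X$, then $\|\rho\|_1\le C\|U\|_X$, and $\int\rho$ is the number $m(U)$ of Section 1. Let $Y=(\theta w_t,\beta\psi_t,\psi_x,w_x-\psi)$.

**Lemma 1.** *With $k,k'$ evaluated at $\langle t\rangle\xi^2$, the linear solution satisfies*

$$
\begin{aligned}
|\hat\psi-k\hat\rho|&\le C\big(|\xi|e^{-c\langle t\rangle\xi^2}+\langle t\rangle^{-1}\langle\xi\rangle^{-1}\big)Z,\\
|\hat w|&\le|\xi|^{-1}|k\hat\rho|+CZ,\\
|\hat Y|&\le|\xi|(|k|+\theta|k'|)|\hat\rho|+C\langle t\rangle^{-1}\langle\xi\rangle(Z+|\hat\rho|).
\end{aligned}
$$

*Proof.* Put

$$
P_1=\theta^2\lambda^2+\xi^2,\qquad P_2=\beta^2\lambda^2+\lambda+\xi^2,\qquad D=P_1P_2+\theta^2\lambda^2,
$$
$$
F_1=\theta^2(\lambda\hat w_0+\hat w_1),\qquad F_2=(\beta^2\lambda+1)\hat\psi_0+\beta^2\hat\psi_1.
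$$

The Laplace transforms of $\hat\psi$, $\hat w$ and $i\xi\hat w-\hat\psi$ are

$$
\frac{P_1F_2+i\xi F_1}D,\qquad\frac{(P_2+1)F_1-i\xi F_2}D,\qquad\frac{i\xi P_2F_1-\theta^2\lambda^2F_2}D .
$$

We invert them by integrating around the four roots of $D$.

*Small $\xi$.* Two roots lie near those of $\beta^2\lambda^2+\lambda+1$ and contribute $O(e^{-ct}Z)$. For the other two, put $\lambda=\xi^2z$, with $z$ on a fixed contour in $\{\operatorname{Re}z<0\}$ around the roots of $\theta^2z^2+z+1$. There $D=\xi^4(\theta^2z^2+z+1+O(\xi^2))$, and the numerators are

$$
\xi^2(\hat\rho+O(|\xi|Z)),\qquad-i\xi(\hat\rho+O(|\xi|Z)),\qquad O(\xi^4(Z+|\hat\rho|)).
$$

We have $k(s)=\frac1{2\pi i}\oint e^{sz}(\theta^2z^2+z+1)^{-1}dz$ and $|\xi\hat\rho|\le CZ$. A time derivative inserts a factor $\xi^2z$. Replacing $t$ by $\langle t\rangle$ changes $k,k'$ by $O(\xi^2e^{-ct\xi^2})$. The three bounds follow.

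*$\xi$ bounded away from zero.* The terms containing $k,k'$ can be absorbed in the remainders. By [6],

$$
|\hat Y(t)|\le Ce^{-ct\xi^2/\langle\xi\rangle^{j}}|\hat Y(0)|,
$$

with $j=2$ if $\theta=\beta$, and $j=4$ otherwise. Since $|\hat Y(0)|\le CZ$ and $|\hat w|+|\hat\psi|\le C|\hat Y|/|\xi|$, only the case $\theta\ne\beta$ with $|\xi|$ large remains.

In that case the roots satisfy $\lambda/\xi\to\pm i/\theta,\ \pm i/\beta$. At each root, $|\partial_\lambda D|\asymp|\xi|^3$ and $|\xi F_1|+|F_2|\le CZ$.

At the first pair, $P_1=-\theta^2\lambda^2/P_2=O(1)$. The residues for $\hat\psi$ and $\hat w$ are therefore $O(|\xi|^{-3}Z)$ and $O(|\xi|^{-2}Z)$. They are multiplied by $|e^{\lambda t}|\le e^{-ct/\xi^2}\le C\xi^2/\langle t\rangle$.

At the second pair, $P_2=O(1)$, and taking imaginary parts gives $\operatorname{Re}\lambda\to-1/(2\beta^2)$. Both residues are $O(Z/|\xi|)$. All these contributions obey the stated bounds. ∎

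Let $K(t)*f$ be the $\psi$-component of the linear solution with data $(0,0,0,\beta^{-2}f)$. Then

$$
\psi(t)=\psi^{\rm lin}(t)+\int_0^tK(t-s)*|\psi(s)|^p\,ds.
$$

For $1\le q_1\le2\le r_1<\infty$, Lemma 1 and the Hausdorff–Young and Hölder inequalities give

$$
\|K(t)\|_{q_1\to r_1}+\langle t\rangle^{1/2}\|K(t)-G(\langle t\rangle)\|_{q_1\to r_1}\le C\langle t\rangle^{-\frac12(\frac1{q_1}-\frac1{r_1})},\tag{2.4}
$$
$$
\|\psi^{\rm lin}(t)\|_{r_1}\le C\|U\|_X\langle t\rangle^{-\frac12(1-\frac1{r_1})},\qquad\|\psi^{\rm lin}(t)\|_{r}\le C\|U\|_{X_0}\langle t\rangle^{\frac1{2r}}.\tag{2.5}
$$

For compactly supported $U\in X$ we have $\hat\rho=m(U)+O(|\xi|)$, so

$$
\|\psi^{\rm lin}(t)-m(U)G(\langle t\rangle)\|_r\le C\langle t\rangle^{-b-1/2}.\tag{2.6}
$$

On bounded time intervals, a bound for $\|\psi\|_r$ gives one for $\|\psi\|_{2p}$ by (2.4), and hence for the energy norm. So **a solution continues as long as $\|\psi\|_r$ stays bounded**.

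**Lemma 2.** *The lower bounds in Theorems 1 and 2 hold, including global existence for $p>3$. For small $U\in X$, we have $\|\psi(t)\|_r\le C\|U\|_X\langle t\rangle^{-b}$ up to the time given by the lower bound.*

*Proof.* Let $\nu(t)=\sup_{s\le t}\langle s\rangle^b\|\psi(s)\|_r$. Since $\||\psi|^p\|_q=\|\psi\|_r^p$, (2.4) and (2.5) give

$$
\nu\le C\|U\|_X+CI(t)\nu^p.
$$

Here $I(t)$ equals $1$, $\log(2+t)$ or $\langle t\rangle^{(3-p)/2}$ for $p>3$, $p=3$ or $p<3$, respectively. By continuity, $\nu\le2C\|U\|_X$ while $I(t)\|U\|_X^{p-1}\le c$. For $X_0$, use the weight $\langle s\rangle^{-1/(2r)}$, which gives $I(t)=\langle t\rangle$. ∎

## 3. Rescaling and an a priori bound

For $L\ge1$ put $u=L^\alpha\psi(L^2t,Lx)$ and $W=L^{\alpha-1}w(L^2t,Lx)$. Then

$$
\theta^2W_{tt}=L^2(W_x-u)_x,\qquad\beta^2L^{-2}u_{tt}+u_t-u_{xx}-L^2(W_x-u)=|u|^p.\tag{3.1}
$$

The formal limit as $L\to\infty$ is

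$$
\theta^2W_{tt}-W_{xxt}+W_{xxxx}=-(|u|^p)_x,\qquad u=W_x.\tag{3.2}
$$

For $\mathbf u=(W,u)$, define a Hilbert norm and a quadratic form by

$$
|\mathbf u|^2=\theta^2\|W\|_2^2+\beta^2L^{-2}\|u\|_2^2,\qquad Q=\|u_x\|_2^2+L^2\|W_x-u\|_2^2.
$$

For (3.2), omit the terms containing $L$. In both cases the energy

$$
E=\tfrac12|\mathbf u_t|^2+\tfrac12Q-\tfrac1{p+1}\int|u|^pu
$$

satisfies $E(t)+\mathcal D(t)=E(0)$, where $\mathcal D(t)=\int_0^t\|u_t\|_2^2$. Define the *size* of the solution by

$$
\mathcal S=|\mathbf u|+|\mathbf u_t|+Q^{1/2}+\|u\|_2.
$$

**Lemma 3.** *Let an energy solution of (3.1) or (3.2) exist on $[0,T]$. Put $E_+=\max\{E(0),0\}$ and*

$$
H(t)=|\mathbf u(t)|^2+\int_0^t\|u\|_2^2\,ds+(T-t)\|u(0)\|_2^2.
$$

*Then*

$$
H'\le(8E_+H)^{1/2}+\frac{4H}{(p-1)(T-t)}.\tag{3.3}
$$

*For $0<T'<T$, the quantity $\sup_{t\le T'}\|u(t)\|_r$ is bounded in terms of $p,T,T'$ and an upper bound for $\mathcal S(0)$ only.*

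*Proof.* Let $\mathcal N=|\mathbf u_t|^2+\mathcal D$. Since $\frac12H'=(\mathbf u,\mathbf u_t)+\int_0^t(u,u_t)$, we have $H'^2\le4H\mathcal N$. The equation and the energy identity give

$$
\tfrac12H''=|\mathbf u_t|^2-Q+\int|u|^pu\ \ge\ \tfrac{p+3}2\mathcal N+\tfrac{p-1}2Q-(p+1)E_+.\tag{3.4}
$$

Where $y=\sqrt H$ is positive, it follows that $yy''\ge\frac{p+1}2(y'^2-2E_+)$. Thus $(y'^2-2E_+)y^{-p-1}$ is nondecreasing while $y'>0$.

Suppose $y(t_1)>0$ and $y'(t_1)>\sqrt{2E_+}$. Then on $[t_1,T]$,

$$
y'\ge\big(y'(t_1)^2-2E_+\big)^{1/2}\big(y/y(t_1)\big)^{(p+1)/2}.
$$

Since $y(T)$ is finite, integration gives $(y'(t_1)^2-2E_+)^{1/2}\le\frac{2y(t_1)}{(p-1)(T-t_1)}$. This proves (3.3) at $t_1$. At all other times (3.3) is trivial.

Fix $T''\in(T',T)$. By (3.3) and Gronwall's inequality, $H$ and $H'$ are bounded above on $[0,T'']$. Integrating (3.4) then bounds $\int_0^{T''}(\mathcal D+Q)$. Since $\mathcal D$ is nondecreasing, $\mathcal D(T')$ is bounded too. Hence $u$ is bounded in $H^1((0,T')\times\mathbb R)$. This space embeds in $C([0,T'];H^{1/2})$, and $H^{1/2}(\mathbb R)\subset L^r$. ∎

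**Corollary 4.** *The set $\{U:T(U)<\infty\}$ is open in the energy space.*

*Proof.* Suppose $U_n\to U$, with $T(U_n)=\infty$ and $T(U)<\infty$. Lemma 3 bounds $\|\psi_n\|_r$ uniformly on $[0,T(U)]$. By continuous dependence, $\|\psi\|_r$ is bounded on $[0,T(U))$. This contradicts the continuation criterion. ∎

## 4. Convergence of lifespans

Call $\gamma\ge0$ *admissible* if $p\gamma<1$ and $d+(p-1)\gamma<1$. On a given time interval, write $\|v\|_{(\gamma)}=\sup t^\gamma\|v(t)\|_r$.

**Lemma 5.** *Let $\gamma$ be admissible, $0\le t_0<t_1\le M$, and $\|\mathcal K(t)\|_{q\to r}\le Mt^{-d}$. On $(t_0,t_1]$ consider*

$$
\Phi(v)=g+\int_{t_0}^t\mathcal K(t-s)*|v(s)|^p\,ds.
$$

*Then $\Phi$ has at most one fixed point of finite norm. There is $C_0=C_0(M,p,\gamma)$ such that, if $\|v\|_{(\gamma)}\le M$ and $\Delta=\|v-\Phi(v)\|_{(\gamma)}\le1/C_0$, then a fixed point exists within distance $C_0\Delta$ of $v$.*

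*Proof.* Use the equivalent norm $\sup e^{-\Lambda t}t^\gamma\|v(t)\|_r$. On a $\|\cdot\|_{(\gamma)}$-bounded set, the Lipschitz constant of $\Phi$ in this norm is at most

$$
C\sup_{t\le M}t^\gamma\int_0^te^{-\Lambda(t-s)}(t-s)^{-d}s^{-p\gamma}ds\le C\Lambda^{-\eta}
$$

for a small $\eta>0$, by admissibility. Choose $\Lambda$ so that this is at most $1/2$. Uniqueness follows. For existence, apply the contraction principle on the ball of radius $e^{-\Lambda M}$ about $v$. ∎

The integral form of (3.2) is

$$
u(t)=G(t)*\rho+\int_0^tG(t-s)*|u(s)|^p\,ds.\tag{4.1}
$$

We use it in two cases. In the first, $\rho\in C_c^\infty$, and we put $\gamma_0=0$. In the second, $p<3$ and $\rho$ is a multiple of the unit point mass $\rho_{\rm pt}$ at $0$, and we put $\gamma_0=b$.

In both cases $\gamma_0$ is admissible. Contraction on short intervals gives a unique maximal solution on $(0,\tau(\rho))$, with $\|u\|_{(\gamma_0)}$ finite on each shorter interval. If $\tau(\rho)<\infty$, then $\|u(t)\|_r$ is unbounded as $t\uparrow\tau(\rho)$.

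The kernel of (3.1) is $K_L(t,x)=LK(L^2t,Lx)$. By (2.4),

$$
\|K_L(t)-G(t)\|_{q\to r}\le Ct^{-d}(L^2t)^{-\eta},\qquad0\le\eta\le\tfrac12.\tag{4.2}
$$

**Proposition 6.** *Consider solutions of (3.1) with $L=L_n\to\infty$ and lifespans $T_n>t_n$, where $0\le t_n\to0$. For $t>t_n$ put*

$$
g_n(t)=u_n^{\rm lin}(t)+\int_0^{t_n}K_{L_n}(t-s)*|u_n(s)|^p\,ds.
$$

*Suppose that, for some admissible $\gamma\ge\gamma_0$, $\|g_n-G*\rho\|_{(\gamma)}\to0$ on $(t_n,M]$ for every $M$. Let $u$ solve (4.1).*

*(i) For each $T<\tau(\rho)$, we have $T_n>T$ for large $n$, and $\|u_n-u\|_{(\gamma)}\to0$ on $(t_n,T]$.*

*(ii) If also $\mathcal S_n(t_*)$ is bounded for some $t_*\in[0,\tau(\rho))$, then $T_n\to\tau(\rho)$.*

*Proof.* (i) Insert $u$ in the equation $u_n=g_n+\int_{t_n}^tK_{L_n}*|u_n|^p$. The residual is

$$
(G*\rho-g_n)+\int_0^{t_n}G(t-s)*|u|^p\,ds+\int_{t_n}^t(G-K_{L_n})(t-s)*|u|^p\,ds.
$$

The second term has $L^r$ norm at most $Ct^{-d}t_n^{1-p\gamma}$. By admissibility it tends to zero in $\|\cdot\|_{(\gamma)}$ on $(t_n,T]$. So does the third term, by (4.2) with small $\eta>0$. Now apply Lemma 5 and the continuation criterion.

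(ii) Suppose $T_n>T>\tau(\rho)$ along a subsequence. Lemma 3, started at $t_*$, bounds $\|u_n\|_r$ uniformly on $[t_*,\tau(\rho)]$. By (i), $\|u\|_r$ is bounded near $\tau(\rho)$, a contradiction. ∎

The next lemma verifies the hypothesis of (ii).

**Lemma 7.** *Let $p\le3$, $L=L_n\to\infty$ and $A=L^{1-\alpha}$. Let $U_n\to0$ in $X$, with $\|U_n\|_X+\|\langle\xi\rangle Z_n\|_2\le CA$. Suppose the rescaled solutions exist on $[0,t_*]$, where $0<t_*\le1$, and satisfy*

$$
\|u_n(t)\|_r\le Ct^{-b},\qquad\int_0^{t_*}\|u_n\|_r^p\,dt\le C.
$$

*Then $\mathcal S_n(t_*)$ is bounded. More precisely,*

$$
\mathcal S_n(t_*)\le\frac{C_*}{\sqrt{t_*}}\big\|e^{-c_*t_*\xi^2}A^{-1}\hat\rho_n(\xi/L)\big\|_2+C_*\int_0^{t_*}(t_*-s)^{-3/4}\|u_n(s)\|_r^p\,ds+o(1).\tag{4.3}
$$

*Proof.* We first work with (2.1) on $[0,L^2t_*]$. There $A^{p-1}\le C\langle t\rangle^{(p-3)/2}$. Also $\|\psi\|_r\le CA\langle t\rangle^{-b}$, by the hypothesis and, for $t\le1$, Lemma 2. Put $f=|\psi|^p$ and $\sigma=\frac12(1-\frac1q)$, so that $pb=\frac{p-1}2+\sigma$. Then

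$$
\|f(t)\|_q\le CA\langle t\rangle^{-1-\sigma},\qquad\int_0^t\|f\|_q\,ds\le CA\langle t\rangle^{-\sigma}.
$$

The second bound uses $pb<1$ if $p<3$, and the integral hypothesis if $p=3$. Splitting at $t/2$ gives

$$
\int_0^t\langle t-s\rangle^{-j}\|f(s)\|_q\,ds\le CA\langle t\rangle^{-j-\sigma},\qquad0\le j<1.\tag{4.4}
$$

By (2.4), (2.5) and (4.4), $\|\psi\|_{2p}\le CA\langle t\rangle^{-\frac12+\frac1{4p}}$. Hence $\|f\|_2\le CA\langle t\rangle^{-5/4}$. The first bound of Lemma 1 now gives

$$
\|\psi_x\|_2\le CA\langle t\rangle^{-3/4}+C\int_0^t\big(\langle t-s\rangle^{\sigma-3/4}\|f\|_q+\langle t-s\rangle^{-1}\|f\|_2\big)ds\le CA\langle t\rangle^{-3/4}.
$$

Likewise (4.4) gives $\|\psi\|_2\le CA\langle t\rangle^{-1/4}$. Therefore $\|\psi\|_\infty\le CA\langle t\rangle^{-1/2}$ and $\|f\|_{H^1}\le CA\langle t\rangle^{-5/4}$.

Apply Lemma 1 to the data and to the Duhamel integrand, at $t=L^2t_*$. Its remainders contribute $O(A)$, $O(A/L)$ and $O(A/L^2)$ to $\|w\|_2$, $\|\psi\|_2$ and $\|Y\|_2$, respectively. For $L\ge\beta$,

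$$
\mathcal S\le2A^{-1}\big(L^{-1/2}\theta\|w\|_2+L^{1/2}\|\psi\|_2+L^{3/2}\|Y\|_2\big).
$$

So the remainders contribute $O(L^{-1/2})$ to $\mathcal S$.

By (2.2), the rescaled principal multipliers are bounded by $C_*t^{-1/2}e^{-c_*t\xi^2}$ for $t\le1$. This multiplier has $L^q\to L^2$ norm at most $C_*t^{-3/4}$, which proves (4.3). ∎

## 5. Blow-up for the limit equation

Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$.

**Proposition 8.** *For all $\theta>0$ and $p>1$ there is $0\le\rho_*\in C_c^\infty$ with $\tau(\rho_*)<\infty$.*

*Proof.* Let $R=\chi*(2-|x|)_+$. Then $R''=\chi(\cdot+2)-2\chi+\chi(\cdot-2)$, so

$$
c_R:=-\int|R''|^pR''=(2^{p+1}-2)\int\chi^{p+1}>0.
$$

Fix $M$ so large that

$$
c_M:=\tfrac{2}{p+1}c_RM^{p+1}-\tfrac43M\|R''\|_2^2>0.
$$

Take $\rho=\theta^2\ell^2R(x/\ell)$ with $\ell$ large, and suppose $\tau(\rho)=\infty$.

For bounded $t$, $G(t)$ maps $L^q$ to $H^1$ with norm $O(t^{-3/4})$. Hence $u$ and $|u|^p$ belong to $C([0,\infty);H^1)$. Let $W$ be the energy solution of the linear equation in (3.2), with right side $-(|u|^p)_x$ and data

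$$
W(0)=0,\qquad W_t(0)=v:=-\theta^{-2}\rho'=-\ell R'(x/\ell).
$$

The Fourier transform shows that $W_x=u$. So $W$ is a global energy solution of (3.2). Since $u(0)=0$, the function $H$ does not depend on $T$. Letting $T\to\infty$ in (3.3) gives

$$
H'\le(8E(0)H)^{1/2}.\tag{5.1}
$$

Put $z=W-tv$. It has zero data and satisfies

$$
\theta^2z_{tt}-z_{xxt}+z_{xxxx}=v''-tv''''-(|tv'+z_x|^p)_x.
$$

We have $\|v'\|_\infty\le C$ and $\|v''\|_{H^2}\le C\ell^{-1/2}$. While $t\le M$ and $\|z\|_{H^2}\le1$, the right side therefore has $L^2$ norm at most $C(\ell^{-1/2}+\|z_{xx}\|_2)$. The energy estimate, Gronwall's inequality and continuity give, for large $\ell$,

$$
\sup_{t\le M}\big(\|z_t\|_2^2+\|z\|_{H^2}^2\big)+\int_0^M\|z_{xt}\|_2^2\,dt\le C/\ell.
$$

Since $\|v'\|_2^2=\ell\|R''\|_2^2$, at $t=M$ we obtain $H'>0$ and

$$
Q=O(1),\qquad\mathcal D=\ell M\|R''\|_2^2+O(1),\qquad\int|u|^pu=\ell c_RM^{p+1}+O(1).
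$$

The energy identity gives $\mathcal N=2E(0)-\mathcal D-Q+\frac2{p+1}\int|u|^pu$. Also

$$
\mathcal N-\frac{H'^2}{4H}=\min_{\lambda\in\mathbb R}\Big(\theta^2\|W_t-\lambda W\|_2^2+\int_0^M\|u_t-\lambda u\|_2^2\,ds\Big)\le\tfrac13\ell M\|R''\|_2^2+O(1),
$$

as one sees by taking $\lambda=1/M$. Thus $H'^2/(4H)\ge2E(0)+c_M\ell-O(1)$. This contradicts (5.1) for large $\ell$. ∎

**Upper bounds in Theorem 2, and in Theorem 1 for $p<3$.** Put $\rho_L=L^{-\alpha}\rho_*(x/L)$ and

$$
U_L^{(1)}=(0,0,0,\beta^{-2}\rho_L),\qquad U_L^{(2)}=(0,-\theta^{-2}\rho_L',0,0).
$$

Both have $\rho=\rho_L$ and $Z\le C\langle\xi\rangle^2|\hat\rho_L|$. By Lemma 1, the rescaled linear solutions satisfy

$$
\|u_L^{\rm lin}(t)-G(t)*\rho_*\|_r\le C\big(L^{-1}+\langle L^2t\rangle^{-1}\big).
$$

So Proposition 6(i) applies with $t_n=0$ and a small $\gamma\in(0,b]$.

For $U_L^{(2)}$, the size $\mathcal S(0)$ does not depend on $L$. For $U_L^{(1)}$ and $p<3$, Proposition 6(i) supplies the hypotheses of Lemma 7. In both cases Proposition 6(ii) gives $T(U_L^{(i)})\sim\tau(\rho_*)L^2$. The upper bounds follow because

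$$
\|U_L^{(1)}\|_X\asymp L^{1-\alpha},\qquad\|U_L^{(2)}\|_{X_0}\asymp L^{-\alpha}.\qquad∎
$$

## 6. The critical power

In this section $p=r=3$, $q=\alpha=1$ and $b=d=\frac13$.

### 6.1. One bump

Fix a smooth compactly supported $U\in X$ with $m(U)=\pm1$. Let $\phi$ be the $\psi$-component of the solution with data $\varepsilon U$. Define

$$
\omega_t(x)=1+|x|\langle t\rangle^{-1/2},\qquad[v]_t^3=\int\omega_t|v|^3\,dx,
$$
$$
m(t)=\pm\varepsilon+\int_0^t\|\phi\|_3^3\,ds,\qquad\nu(t)=\langle t\rangle^{-1/12}\sup_{s\le t}\langle s\rangle^{5/12}[\phi(s)]_s.
$$

For $t_0$ below the lifespan and any $t\ge t_0$, put

$$
\phi^{t_0}(t)=\phi^{\rm lin}(t)+\int_0^{t_0}K(t-s)*|\phi|^3\,ds.
$$

We claim that

$$
\langle t\rangle^{1/3}\big[\phi^{t_0}(t)-m(t_0)G(\langle t\rangle)\big]_t\le C\varepsilon\langle t\rangle^{-1/3}+\big(C_*+C\langle t\rangle^{-1/12}\big)\nu(t_0)^3.\tag{6.1}
$$

To prove this, note that $K(t)$ and $\phi^{\rm lin}(t)$ are supported in $|x|\le C\langle t\rangle$, where $\omega_t\le C\langle t\rangle^{1/2}$. Outside this set, the weighted norm of $G(\langle t\rangle)$ decays faster than any power of $t$. So (2.4) and (2.6) give

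$$
[K(t)-G(\langle t\rangle)]_t+\varepsilon^{-1}[\phi^{\rm lin}(t)\mp\varepsilon G(\langle t\rangle)]_t\le C\langle t\rangle^{-2/3}.
$$

Since $\omega_t(x)\le\omega_{t-s}(x-y)\,\omega_s(y)$, we obtain

$$
\frac{[K(t-s,\cdot-y)-G(\langle t\rangle)]_t}{\omega_s(y)}\le C\langle t-s\rangle^{-2/3}+C_*\begin{cases}\langle t\rangle^{-5/6}\langle s\rangle^{1/2},&s\le t/2,\\ \langle t-s\rangle^{-1/3},&t/2<s\le t.\end{cases}
$$

Here the difference of the two $G$ terms is estimated by the mean value theorem when $s\le t/2$ and $|y|\le\langle t\rangle^{1/2}$, and by the triangle inequality otherwise. Now integrate against $\omega_s(y)|\phi(s,y)|^3\,dy\,ds$ over $s\le t_0$, and use

$$
[\phi(s)]_s^3\le\nu(t_0)^3\langle t\rangle^{1/4}\langle s\rangle^{-5/4}.
$$

This proves (6.1).

**Lemma 9.** *Let $m(U)=1$. There is $\delta_*>0$ with the following property. For fixed $\delta\in(0,\delta_*]$ and small $\varepsilon$, the solution exists beyond a time $t_\delta$ at which $m(t_\delta)=\delta$. Moreover,*

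$$
\sup_{s\le t_\delta}\langle s\rangle^{1/3}[\phi(s)]_s\le C_*\delta,\qquad2\kappa\log t_\delta=\varepsilon^{-2}+O(\log\varepsilon^{-1}).
$$

*Proof.* With $C$ from (6.1), choose $t_1$ such that $C\langle t_1\rangle^{-1/12}\le1$ and $C\langle t_1\rangle^{-1/3}\le\kappa^{1/3}/4$. Put

$$
\bar\nu(t)=\sup_{s\le t}\langle s\rangle^{1/3}[\phi(s)]_s\ge\nu(t).
$$

By Lemma 2 and finite propagation speed, $\bar\nu(t_1)=O(\varepsilon)$ and $m(t_1)=\varepsilon+O(\varepsilon^3)$.

Since $m$ is nondecreasing, (6.1) with $t_0=t$ gives $\bar\nu\le C\varepsilon+C_*m+C_*\bar\nu^3$. If $\delta_*$ and $\varepsilon$ are small, continuity yields $\bar\nu\le2(C\varepsilon+C_*m)$ while $m\le\delta_*$. In particular the solution continues in this range.

For $t\ge t_1$ in this range, (6.1) also gives

$$
\Big|\frac{\langle t\rangle^{1/3}\|\phi(t)\|_3}{m(t)}-\kappa^{1/3}\Big|\le C\langle t\rangle^{-1/3}+C\varepsilon^2+C_*m^2\le\tfrac12\kappa^{1/3},
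$$

after decreasing $\delta_*$. Hence $m'\ge\kappa m^3/(8\langle t\rangle)$, so $t_\delta$ is finite. Furthermore,

$$
-\tfrac12(m^{-2})'=\frac{\kappa+O(\langle t\rangle^{-1/3}+m^2)}{\langle t\rangle}.
$$

Integrate this from $t_1$ to $t_\delta$, and use $\int m^2\langle t\rangle^{-1}dt\le C\int m'm^{-1}dt\le C\log\varepsilon^{-1}$. ∎

**Proof of Theorem 3(b).** We may assume $m(U)=-1$. Suppose $\nu\le\Lambda|m|$ on an initial interval, where $\Lambda$ is large and $\Lambda^3\varepsilon^2\le\frac1{12}$. Then $0\le m'\le\Lambda^3|m|^3/\langle t\rangle$. Hence $-\varepsilon\le m<0$, and $\langle t\rangle^{1/12}|m|$ is nondecreasing. In particular $\varepsilon\le\langle t\rangle^{1/12}|m|$.

Now (6.1) gives $\langle t\rangle^{1/3}[\phi(t)]_t\le C|m(t)|$, with $C$ independent of $\Lambda$. The monotonicity just noted implies $\nu\le C|m|$. Taking $\Lambda>2C$ closes the bootstrap, so the solution is global.

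By (6.1), $\phi(t)=m(t)G(\langle t\rangle)$ up to a relative error $O(\langle t\rangle^{-1/4}+m^2)$ in $L^3$. Therefore

$$
\tfrac12(m^{-2})'=\frac{\kappa+O(\langle t\rangle^{-1/4}+m^2)}{\langle t\rangle}.
$$

It follows that $m\to0$, and then that $m\sim-(2\kappa\log t)^{-1/2}$. ∎

### 6.2. Many bumps: the upper bound for $p=3$

**The data.** Let $\phi$ be the solution of Section 6.1 for $U=(0,0,0,\beta^{-2}\chi)$. For a large integer $N$, put $\delta=N^{-1}\int\rho_*$. Choose $y_1,\dots,y_N$ with

$$
\int_{-\infty}^{y_j}\rho_*=(j-\tfrac12)\delta.
$$

Then $y_{j+1}-y_j\ge c/N$. Let $\rho_N$ be the measure with mass $\delta$ at each $y_j$.

Choose $\varepsilon_0(N)\le N^{-3}$ so that, for $\varepsilon\le\varepsilon_0(N)$, Lemma 9 applies and $t_\delta\ge N^2$. Set

$$
L=N^7t_\delta^{1/2},\qquad U_{N,\varepsilon}=\varepsilon\sum_{j=1}^NU(\cdot-Ly_j).
$$

Then $\|U_{N,\varepsilon}\|_X+\|\langle\xi\rangle Z\|_2\le CN\varepsilon$. Let $\psi$ belong to the solution with these data, and put $\phi_j=\phi(t,\cdot-Ly_j)$ and $\Psi=\sum_j\phi_j$. In Steps 1 and 2, constants do not depend on $N$ or $\varepsilon$.

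**Step 1: the bumps evolve almost independently until $t_\delta$.** For $s\le t_\delta$, put

$$
\zeta(s)=\big(N\langle s\rangle^{1/2}/L\big)^{1/3}\le2N^{-2}.
$$

If $i\ne j$, every point is at distance at least $cL/N$ from one of $Ly_i,Ly_j$. The weighted bound of Lemma 9 and Hölder's inequality therefore give

$$
\int|\phi_i\phi_j\phi_l|\,dx\le C\delta^3\zeta(s)\langle s\rangle^{-1}.
$$

For real numbers $a_j$,

$$
\Big|\big|\sum a_j\big|^3-\sum|a_j|^3\Big|\le3\sum\nolimits'|a_ia_ja_l|,
$$

where $\sum'$ runs over triples of indices that are not all equal. To see this, expand the cube and note that $\sum|a_j|^3-|\sum a_j^3|\le2\sum_{j\ne j_0}|a_j|^3$, where $|a_{j_0}|$ is maximal. Since $N\delta$ is constant, we obtain

$$
\Big\||\Psi|^3-\sum|\phi_j|^3\Big\|_1\le C\zeta(s)\langle s\rangle^{-1},\qquad\|\Psi\|_3^3\le CN^{-2}\langle s\rangle^{-1}.
$$

Put $h=|\psi|^3-\sum|\phi_j|^3$, so that $\psi-\Psi=\int_0^tK(t-s)*h\,ds$. As long as $\|\psi-\Psi\|_3\le\Lambda\zeta\langle s\rangle^{-1/3}$, we have

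$$
\|h(s)\|_1\le C\zeta(s)\langle s\rangle^{-1}\big(1+\Lambda N^{-4/3}+\Lambda^3N^{-4}\big).
$$

Also $\int_0^t\langle t-s\rangle^{-1/3}\zeta(s)\langle s\rangle^{-1}ds\le C\zeta(t)\langle t\rangle^{-1/3}$. So the bootstrap closes for a fixed large $\Lambda$ and all large $N$. Thus $\psi$ exists beyond $t_\delta$, and on $[0,t_\delta]$

$$
\|h\|_1\le C\zeta\langle s\rangle^{-1},\qquad\|\psi\|_3\le C\langle s\rangle^{-1/3},\qquad\int_0^{t_\delta}\|\psi\|_3^3\,ds\le N\delta+CN^{-2}\le C.\tag{6.2}
$$

**Step 2: the bumps approximate $\rho_*$.** Define $\psi^{t_\delta}$ as in Section 6.1. For $t\ge t_\delta$, (6.2) gives

$$
\Big\|\psi^{t_\delta}(t)-\sum_j\phi_j^{t_\delta}(t)\Big\|_3\le CN^{-2}t^{-1/3}.
$$

By (6.1) and Lemma 9,

$$
\|\phi^{t_\delta}(t)-\delta G(t)\|_3\le C(\varepsilon+\delta^3+\delta/t)\,t^{-1/3}\le CN^{-3}t^{-1/3}.
$$

Let $g(t,x)=L\psi^{t_\delta}(L^2t,Lx)$, defined for $t\ge t_\delta/L^2=N^{-14}$. Summing over $j$ and rescaling, we get

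$$
\|g(t)-G(t)*\rho_N\|_3\le CN^{-2}t^{-1/3}.
$$

The primitive of $\rho_N-\rho_*$ is bounded by $\delta$. Hence $G(t)*(\rho_N-\rho_*)$ is $O(N^{-1}t^{-1/2})$ in $L^\infty$. It is also $O(1)$ in $L^1$. Interpolation gives

$$
\|g(t)-G(t)*\rho_*\|_3\le CN^{-2/3}t^{-1/3},\qquad t\ge N^{-14}.
$$

The exponent $\gamma=\frac13-\frac1{42}$ is admissible, and on this time range

$$
\|g-G*\rho_*\|_{(\gamma)}\le CN^{-1/3}.
$$

**Step 3: conclusion.** Let $N\to\infty$, with any choice of $\varepsilon_N\le\varepsilon_0(N)$. By Step 2, Proposition 6(i) applies with $t_n=N^{-14}$. Together with (6.2), it gives the hypotheses of Lemma 7. Proposition 6(ii) then yields

$$
T(U_{N,\varepsilon_N})/L^2\to\tau(\rho_*)<\infty.
$$

Since the $\varepsilon_N$ were arbitrary, there is one fixed $N$ such that

$$
T(U_{N,\varepsilon})\le2\tau(\rho_*)N^{14}t_\delta\qquad\text{for all }\varepsilon\le\varepsilon_0(N).
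$$

By Lemma 9, the right side is at most $\exp(C\varepsilon^{-2})$ for small $\varepsilon$. Since $\|U_{N,\varepsilon}\|_X\le CN\varepsilon$, this is the required upper bound. ∎

### 6.3. End of the proofs of Theorems 1 and 2

Openness follows from Corollary 4, so only density remains. Compactly supported data are dense in $X_0$ and in $X$: cut off, and in $X$ correct the mean of $w_1$.

In each case of the theorems, we have constructed arbitrarily small compactly supported data $B$ with $T(B)<\infty$, whose norm is unchanged by translation. Given compactly supported $U$, consider $U+B(\cdot-x_0)$ with $x_0$ large.

If its lifespan exceeded $T(B)$, finite propagation speed would split the solution on $[0,T(B)]$ into two solutions with disjoint supports. One of them would have data $B(\cdot-x_0)$, which is impossible. So the blow-up data are dense. ∎

## 7. Proof of Theorem 3(a)

We may assume $m(U)=1$. Let $u$ be the rescaled solution with data $\varepsilon U$, where $L$ is chosen as follows. Throughout, the required smallness of $\varepsilon$ may depend on $\theta,\beta,U$.

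*Case $p<3$.* Fix $\delta=c_*$ so small that the solution of (4.1) with $\rho=\delta\rho_{\rm pt}$ exists beyond time $1$, with $L^r$ norm at most $C_*t^{-b}$ on $(0,1]$. Define $L$ by $\varepsilon L^{\alpha-1}=\delta$. By (2.5) and (2.6),

$$
\|u^{\rm lin}(t)-\delta G(t)\|_r\le Ct^{-b}(L^2t)^{-\eta},\qquad0\le\eta\le\tfrac12.
$$

So Proposition 6(i) applies with an admissible $\gamma=b+\eta>b$. It gives $\|u\|_r\le C_*t^{-\gamma}$ on $(0,1]$. Combined with Lemma 2 for small $t$, it also gives $\|u\|_r\le Ct^{-b}$ there.

*Case $p=3$.* Take $\delta=\delta_*$ and $L^2=t_\delta$. By Lemma 9, $\|u(t)\|_3\le C_*t^{-1/3}$ on $(0,1]$, and

$$
\int_0^1\!\!\int|u|^3\,dx\,dt=\delta-\varepsilon,\qquad\int_0^1\!\!\int|x||u|^3\,dx\,dt\le C_*.\tag{7.1}
$$

In both cases put $\delta'=\varepsilon L^{\alpha-1}\le\delta$. The data term in (4.3) is $\delta'\hat\rho(\xi/L)$, where $\rho$ belongs to $U$, and $\hat\rho(\xi/L)\to1$ boundedly. The bounds above and Lemma 7 therefore give, for small $\varepsilon$,

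$$
\int_0^1(1-s)^{-3/4}\|u(s)\|_r^p\,ds\le C_*,\qquad\mathcal S(1)\le C_*.\tag{7.2}
$$

Now let $\theta\le1/4$, so that $C_*,c_*,\delta_*$ depend only on $p$. For $t\ge1$ consider the nonlinear heat equation

$$
z(t)=g(t)+\int_1^t\Gamma(t-s)*|z|^p\,ds,\qquad g(t)=\delta'\Gamma(t)+\int_0^1\Gamma(t-s)*|u|^p\,ds.\tag{7.3}
$$

We have $g\ge0$ and $g(2,x)\ge c_*$ for $|x|\le1$. For $p<3$ this follows from $\delta'=\delta$, and for $p=3$ from (7.1).

By Fujita [5] and Hayakawa [7], every nontrivial nonnegative solution of $z_t=z_{xx}+z^p$ on $\mathbb R$ blows up when $1<p\le3$. A solution of (7.3) that is bounded in $L^r$ on a bounded interval is also bounded in $L^\infty$ there for $t\ge2$. Compare it with the solution starting from $c_*\mathbf 1_{[-1,1]}$ at time $2$. This gives $T_0=T_0(p)>2$ such that (7.3) has no solution bounded in $L^r$ on $(1,T_0]$.

Suppose that $u$ exists on $[0,2T_0]$. By (7.2) and Lemma 3, $\|u\|_r\le C_*$ on $[1,T_0]$. The residual of $u$ in (7.3) is

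$$
u^{\rm lin}(t)-\delta'\Gamma(t)+\int_0^t(K_L-\Gamma)(t-s)*|u|^p\,ds.
$$

By (2.3), $k(\xi^2)\to e^{-\xi^2}$ in every $L^j$, $1\le j<\infty$, as $\theta\to0$. Hence

$$
t^d\|G(t)-\Gamma(t)\|_{q\to r}+t^b\|G(t)-\Gamma(t)\|_r\le\varpi(\theta),\qquad\varpi(\theta)\to0.
$$

Use this together with (2.6), (7.2), and (4.2) with $\eta=1/4$. On $[1,T_0]$, the $L^r$ norm of the residual is at most $C_*\varpi(\theta)+o(1)$ as $\varepsilon\to0$.

If $\theta\le\theta_0(p)$ and $\varepsilon$ is small, Lemma 5 with $\gamma=0$ now produces an $L^r$-bounded solution of (7.3) on $(1,T_0]$. This is a contradiction. Therefore

$$
L^2<T(\varepsilon U)\le2T_0L^2.\tag{7.4}
$$

For $p=3$, the claim follows from (7.4) and Lemma 9.

For $p<3$, (7.2) and Proposition 6(ii) give $T(\varepsilon U)/L^2\to\tau(\delta\rho_{\rm pt})$, which is finite by (7.4). Since $L^2=(\delta/\varepsilon)^{2(p-1)/(3-p)}$, the scaling of (4.1) yields

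$$
\varepsilon^{2(p-1)/(3-p)}\,T(\varepsilon U)\to\tau(\rho_{\rm pt})=:\tau_{p,\theta}.\tag{7.5}
$$

Returning to the variables of (1.1) completes the proof. ∎

**Remark.** The proof of (7.5), with a limit in $(0,\infty]$, does not use the smallness of $\theta$. For $p<3$, extending Theorem 3(a) to a given $\theta$ is therefore equivalent to the blow-up of a single solution: that of (4.1) with $\rho=\rho_{\rm pt}$.

## References

1. J. Bricmont, A. Kupiainen, G. Lin, Renormalization group and asymptotics of solutions of nonlinear parabolic equations, *Comm. Pure Appl. Math.* 47 (1994).
2. T. Cazenave, Uniform estimates for solutions of nonlinear Klein–Gordon equations, *J. Funct. Anal.* 60 (1985).
3. W. Chen, Large time asymptotic behavior for the dissipative Timoshenko system and its application, arXiv:2408.16351.
4. W. Chen, Large time intrinsic growth and asymptotic behavior for the classical Timoshenko system, arXiv:2606.00623.
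5. H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, *J. Fac. Sci. Univ. Tokyo Sect. I* 13 (1966).
6. K. Ide, K. Haramoto, S. Kawashima, Decay property of regularity-loss type for dissipative Timoshenko system, *Math. Models Methods Appl. Sci.* 18 (2008).
7. K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, *Proc. Japan Acad.* 49 (1973).
8. H. A. Levine, Some additional remarks on the nonexistence of global solutions to nonlinear wave equations, *SIAM J. Math. Anal.* 5 (1974).
9. P. Quittner, Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems, *Houston J. Math.* 29 (2003).
10. R. Racke, B. Said-Houari, Decay rates and global existence for semilinear dissipative Timoshenko systems, *Quart. Appl. Math.* 71 (2013), 229–266.
11. F. B. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, *Israel J. Math.* 38 (1981).
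12. J. Xu, N. Mori, S. Kawashima, Global existence and minimal decay regularity for the Timoshenko system: the case of non-equal wave speeds, arXiv:1503.06291.
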